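# Color-octet contributions to the gluon single-spin asymmetry in $p^\uparrow p\to J/\psi\,X$ at twist three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the trigluon contribution to the transverse single-spin asymmetry in $p^\uparrow p\to J/\psi\,X$ for the color-octet channels ${}^1S_0^{[8]}$ and ${}^3S_1^{[8]}$, at leading order in collinear twist-three factorization. The gluon asymmetry in these channels was previously available only in generalized parton models or at small transverse momentum, and the twist-three result was known only for the color singlet. We give all hard functions in closed form, for gluon–gluon and gluon–quark scattering and for both $f$- and $d$-type correlators. Besides the initial- and final-state interactions of the color gauge invariant generalized parton model, they contain linearly polarized gluons, rescattering of the color dipole moment of the heavy pair, and two families of hard poles. In the ${}^1S_0^{[8]}$ channel the hard poles remove the leading collinear singularities of the spin-dependent cross section. This extends the known cancellation at small transverse momentum to order $\alpha_s^3$.

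## I. Introduction

Charmonium is produced mainly by gluons, so its transverse single-spin asymmetry (SSA) is a direct probe of the gluon Sivers effect. The asymmetry has been measured at RHIC [1]. Its interpretation depends on the color of the heavy pair, because the effect requires an initial- or final-state interaction (ISI or FSI). Yuan found that at lowest order and small transverse momentum the two cancel for a color-octet pair [2].

D'Alesio, Murgia, Pisano and Taels [3] extended the color gauge invariant generalized parton model (CGI-GPM) [4] to gluons. For a color-singlet $J/\psi$ they found no FSI, no $d$-type term, and an $f$-type hard function equal to $-1/2$ of the unpolarized one. The color-octet channels of nonrelativistic QCD (NRQCD) [5] were added to this model in Ref. [6].

The systematic approach to a one-scale process is collinear factorization at twist three [7–9]. The trigluon term for open charm was obtained in Ref. [10]. For quarkonium, quark–gluon correlations were studied in Ref. [11] and trigluon correlations in lepton scattering in Ref. [12]. The closest work to ours is that of Chen and Yoshida [13,14], who derived the trigluon term for $p^\uparrow p\to J/\psi X$ in the color-singlet channel. To our knowledge it has not been computed for any octet channel.

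Here we compute it for both $S$-wave octets, with exact dependence on the quarkonium mass. We include the singlet only as a check. We assume twist-three and NRQCD factorization at this order. We do not treat the ${}^3P_J^{[8]}$ channel or the twist-three correlators that contain quarks.

Section II derives the cross section and lists the hard functions. Section III contains checks and consequences, and Sec. IV concludes. The amplitudes and color factors are derived in Appendixes A and B.

## II. Cross sections and single-spin asymmetries for $pp\to J/\psi\,X$

### A. Production mechanism: NRQCD

The subprocess is
$$g(p_a)+b(p_b)\to Q\bar Q[n](P)+c(p_c),\qquad b=c=g,\ q,\ \bar q .$$
Here $p_a=xp$ comes from the polarized proton and $p_b=x'p'$ from the unpolarized one. We define $s=(p_a+p_b)^2$, $t=(p_a-P)^2$ and $u=(p_b-P)^2$. We use units in which $M=2m_Q=1$, so that $s+t+u=1$, and write
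$$(s_a,s_b,s_c)=(t,u,s),\qquad d_j=1-s_j,\qquad o_j=s_jd_j,$$
$$D=d_ad_bd_c,\qquad \Sigma=\sum_j o_j^2,\qquad z=\frac{p\cdot P}{p\cdot p_b}=\frac{d_a}{s},\qquad V=N_c^2-1 .$$

The gluon-initiated unpolarized cross section is
$$E\frac{d\sigma}{d^3P}=\frac{\alpha_s^3}{s_{pp}}\sum_{n,b}\int\frac{dx'}{x'}f_b(x')\int\frac{dx}{x}\,G(x)\,\rho\,C_UB_U\;\delta(s+t+u-1). \tag{1}$$
We also need $B_L$, the difference between the Born terms for gluon $a$ polarized in and normal to the scattering plane. Their sum is $B_U$. Appendix A gives the following values, where $\langle\mathcal O\rangle$ is the NRQCD matrix element and $N_c=3$ in $\rho$.

| Channel | $\rho/(\pi\langle\mathcal O\rangle)$ | $C_U$ | $B_U$ | $B_L$ |
|---|---|---|---|---|
| $gg$, ${}^3S_1^{[1]}$ | $1/(324D^2)$ | $8(N_c^2-4)$ | $\Sigma$ | $-2stu$ |
| $gg$, ${}^3S_1^{[8]}$ | $1/(432D^2)$ | $2N_c^4\sum_jd_j^2-16(N_c^2-3)$ | $\Sigma$ | $-2stu$ |
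| $gg$, ${}^1S_0^{[8]}$ | $5/(32\,stu\,D^2)$ | $\Sigma$ | $2(1+s^4+t^4+u^4)$ | $4(t^2-s^2u^2)$ |
| $gq$, ${}^3S_1^{[8]}$ | $-1/(54\,su\,d_a^2)$ | $N_c^2(s^2+u^2)-d_a^2$ | $d_b^2+d_c^2$ | $2t$ |
| $gq$, ${}^1S_0^{[8]}$ | $-5/(36\,t\,d_a^2)$ | $1$ | $2(s^2+u^2)$ | $4su$ |

The products $\rho\,C_UB_U$ are the known Born cross sections [3,15].

### B. The single-spin asymmetry at twist three

We write $A_N=d\Delta\sigma/d\sigma$ with $\Delta\sigma=[\sigma(S)-\sigma(-S)]/2$. Two gluons from the polarized proton, with fractions $x_1$ and $x_2$, enter the amplitude. One gluon, with $x=x_1+x_2$, enters its conjugate. Take $p\cdot n=1$ and $D_\mu=\partial_\mu-igA_\mu$, and suppress gauge links. The correlator is
$$\Phi^{ijk}_{aea'}(x_1,x_2)=g\int\frac{d\lambda_1d\lambda_2}{(2\pi)^2}\,e^{ix_1\lambda_1+ix_2\lambda_2}\langle pS|F^{nk}_{a'}(0)F^{nj}_e(\lambda_2n)F^{ni}_a(\lambda_1n)|pS\rangle .$$
In terms of the real functions $N$ and $O$ of Refs. [9,10],
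$$\Phi^{ijk}_{aea'}=\frac{2M_p}{V}\left[\frac{if_{aea'}}{N_c}N^{ijk}+\frac{N_c\,d_{aea'}}{N_c^2-4}O^{ijk}\right],$$
$$X^{ijk}=X(x_1,x)\,\delta^{ik}\tilde S^j+\varsigma X(x,x_2)\,\delta^{jk}\tilde S^i+\varsigma X(x_1,-x_2)\,\delta^{ij}\tilde S^k .$$
Here $\tilde S^i=\epsilon^{ipnS}$, and $\varsigma=-1$ for $X=N$ and $+1$ for $X=O$. Both functions are symmetric, and $X(-x_1,-x_2)=\varsigma X(x_1,x_2)$. The combinations that occur are
$$\begin{aligned}X_1&=X(x_1,x)+\varsigma X(x_1,-x_2), & X_U&=X(x,x)+\varsigma X(x,0),\\ X_2&=\varsigma\,[X(x,x_2)+X(x_1,-x_2)], & X_L&=2\varsigma X(x,0),\\ X_3&=X(x_1,x)+\varsigma X(x,x_2).\end{aligned}\tag{2}$$
As $x_2\to0$, $(X_1,X_2,X_3)\to(X_U,X_L,X_U)$. As $x_1\to0$, they tend to $\varsigma(X_L,X_U,X_U)$. The functions $N_U$ and $O_U$ are proportional to the first moments of the $f$- and $d$-type Sivers functions.

By time-reversal invariance, only the pole part of the amplitude contributes to $\Delta\sigma$ [7–9]. A propagator that depends on $x_1$ at fixed $x$ separates the two gluons. It therefore divides $\{b,c,Q,\bar Q\}$ into two nonempty groups, and we can list all cases.

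**Soft poles.** These arise when one group is a single parton. They have the form of a transverse momentum derivative on that parton's line [10,16], which is the effect of the color Lorentz force. An outgoing parton created at light-front time $\lambda_0$ gains the momentum $T^e\int_{\lambda_0}^\infty d\lambda\,gF_e^{nj}$. An incoming parton gains the integral over $\lambda<\lambda_0$. The pole part replaces either step function by $1/2$.

The kick on the unobserved parton $c$ cancels against the mirror diagram. The Born amplitude $\mathcal M$ thus changes by
$$\tfrac12\int d\lambda\,gF_e^{nj}\,\big(T_b^e\partial^j_{p_b}-T_Q^e\partial^j_{p_Q}-T_{\bar Q}^e\partial^j_{p_{\bar Q}}\big)\mathcal M ,$$
with derivatives taken at fixed light-front helicities. For $p_{Q,\bar Q}=P/2\pm q$ at $q=0$,
$$T_Q\partial_{p_Q}+T_{\bar Q}\partial_{p_{\bar Q}}=T_P\,\partial_P+\tfrac12(T_Q-T_{\bar Q})\,\partial_q,\qquad T_P=T_Q+T_{\bar Q}. \tag{3}$$
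The second term is the dipole FSI. At $q=0$ it changes neither the mass of the pair nor $x$. It is of the same twist as the first term, survives for a singlet, and is absent from the CGI-GPM.

**Hard poles.** These arise when each group has two partons. There are two kinds.

- **Pole I.** Gluon 1 and $b$ produce $c$ and an on-shell gluon $\ell$, which fuses with gluon 2 into the pair. This fixes $x_1=-tx/d_a$ and $x_2=x/d_a$, with $2p_a\cdot\ell=d_a$.
- **Pole II**, for $b=g$ only. Gluon 1 and $b$ produce $Q$ and an on-shell antiquark $\ell$, which absorbs gluon 2 and emits $c$. The charge-conjugate process also contributes. This fixes $x_1=\eta x$ and $x_2=\bar\eta x$, with $\eta=d_b/(s-u)$, $\bar\eta=1-\eta$ and $2p_a\cdot\ell=(s-u)/2$.

At a hard pole the amplitude is $i\pi\,\delta(\ell^2-m_\ell^2)\,\mathcal M_2\mathcal M_1$, where $\mathcal M_{1,2}$ are the two on-shell subamplitudes. Each absorbed gluon is converted to a field strength by $A^i=iF^{ni}/x_j$.

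Now let $B^{ik}_{aa'}=\sum\mathcal M^i_a\mathcal M^{k*}_{a'}$, and let $\delta$ be the delta function in Eq. (1). The twist-two integrand $G\,B^{ii}_{aa}\,\delta/(2Vx)$ is replaced by
$$\frac{\pi}{x^2}\Big\{\Phi^{ijk}_{aea'}(x,0)\big[\partial^j_{p_b}(T_b^eB^{ik}_{aa'}\delta)-\partial^j_P(T_P^eB^{ik}_{aa'}\delta)\big]+2\,\mathrm{Re}\sum\Phi^{ijk}_{aea'}R^{ij}_{ae}\mathcal M^{k*}_{a'}\,\delta\Big\}. \tag{4}$$
The sum runs over the dipole term, at $x_2=0$, and the hard poles:
$$R_{\rm dip}=-\tfrac12\{T^e,\partial_q^j\mathcal M^i_a\},\qquad R_{\rm hard}=-\frac{x^2}{x_1x_2}\,\frac{\mathcal M_2\mathcal M_1}{2p_a\cdot\ell}. \tag{5}$$

The first term of Eq. (4) can be reduced further. By transverse boost invariance, $B\delta$ depends on $\mathbf P_T-z\mathbf p_{bT}$, so $\partial_{p_b}=-z\partial_P$. The $x$ integral gives a Jacobian $-1/u$ and sets $s=1/z+P_T^2/[z(1-z)]$. At fixed $x'$ and $z$ we therefore have
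$$\frac{\partial}{\partial P_T^2}=-\frac{\mathcal D}{zu},\qquad \mathcal D\equiv x\frac{d}{dx},\qquad \mathcal Ds=s,\quad \mathcal Du=u,\quad \mathcal Dt=-d_a .$$
Write $B^{ik}\propto\tfrac12\delta^{ik}B_U+(P^iP^k/P_T^2-\tfrac12\delta^{ik})B_L$. Contraction with $X^{ijk}$ then gives $\tilde{\mathbf S}\cdot\mathbf P_T$ times $2\partial_{P_T^2}$ on the $X_U$ term and $\partial_{P_T^2}+1/P_T^2$ on the $X_L$ term. With $P_T^2=tu/s$, we obtain
$$E\frac{d\Delta\sigma}{d^3P}=\frac{\alpha_s^3}{s_{pp}}\,4\pi M_p\,\tilde{\mathbf S}\cdot\mathbf P_T\sum_{n,b}\int\frac{dx'}{x'}f_b(x')\int\frac{dx}{x^2}\,\frac{\delta(s+t+u-1)}{zu}\sum_{X=N,O}\mathcal H_X, \tag{6}$$
$$\begin{aligned}\mathcal H_X={}&2(\mathcal D-2)\big[X_U\,\rho\,CB_U\big]+\Big(\mathcal D-2-\frac{d_a}{t}\Big)\big[X_L\,\rho\,CB_L\big]\\&+\rho\Big[X_Uh_U+X_Lh_L+\sum_{r=1}^3\big(X_r^{\rm I}h_r^{\rm I}+X_r^{\rm II}h_r^{\rm II}\big)\Big],\qquad C=zC_I+C_F .\end{aligned}\tag{7}$$
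Here $C_I$ and $C_F$ are the color factors with $T_b$ and $T_P$ inserted, and $h_{U,L}$ come from the dipole term. The superscripts I and II mean that Eq. (2) is evaluated at the corresponding pole.

Equations (6) and (7), with the hard functions below, are our main result.

### C. Hard functions for gluon–gluon scattering

Charge conjugation leaves the color-summed hard part invariant and reverses the sign of $d_{aea'}$. Hence only $N$ contributes. We write $\tilde B_U=B_U$ and $\tilde B_L=B_L/2$, and let $\alpha=U,L$. In both channels $k_2$ is $k_1$ with $s\leftrightarrow u$, which also exchanges $d_b\leftrightarrow d_c$ and $\eta\leftrightarrow\bar\eta$.

**The ${}^3S_1$ channels.** Pole I is absent, and
$$h_\alpha=(u-s)\left\{\frac{\Gamma\,Y_\alpha}{st}-\frac ut\left[\frac{2(1+t)\Gamma}{d_bd_c}+\Gamma_0\right]\tilde B_\alpha\right\},\qquad h_r^{\rm II}=\frac{2(u-s)\,\Gamma'}{s\,d_bd_c}\,k_r , \tag{8}$$
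with
$$\begin{aligned}Y_U&=t\,(\Sigma+d_a^4+s^4+u^4)-su\,(d_b^2+d_c^2),\\ Y_L&=t\,(d_a^2+s^2+u^2)-su\,(s^2+u^2),\\ k_1&=\frac{u}{u-s}\big[3s^2td_b+s^2u(d_a+2t)+stu(u-t)+2t^2u^2\big],\qquad k_3=\Sigma .\end{aligned}$$

| | ${}^3S_1^{[8]}$ | ${}^3S_1^{[1]}$ |
|---|---|---|
| $C_I$ | $-N_c^4(d_a^2+d_b^2)+8N_c^2d_c-16$ | $-4(N_c^2-4)$ |
| $C_F$ | $N_c^4(d_b^2+d_c^2)-8N_c^2d_a+16$ | $0$ |
| $\Gamma$ | $2N_c^4(t^2-su)-16(N_c^2-2)t$ | $8(N_c^2-4)t$ |
| $\Gamma_0$ | $4N_c^4$ | $0$ |
| $\Gamma'$ | $4V(s-u)^2+d_a^2\,[4(N_c^2-3)-N_c^4d_a]$ | $-4(N_c^2-4)(s^2+u^2)$ |

**The ${}^1S_0^{[8]}$ channel.** Here $C_I=-(o_a^2+o_b^2)/2$ and $C_F=(o_b^2+o_c^2)/2$. The remaining functions are
$$\begin{aligned}h_\alpha&=2u(u-s)\left\{(t^2-su)\,Y_\alpha+t\left[t-\frac{(1+t)(t^2-su)}{d_bd_c}\right]\tilde B_\alpha\right\},\\ h_r^{\rm I}&=\frac{2(s-u)\,d_aD\,(td_a+su)}{st}\,j_r,\qquad h_r^{\rm II}=\frac{2u(u-s)\,t\,d_a^3}{d_bd_c}\,k_r ,\end{aligned}\tag{9}$$
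with
$$\begin{aligned}Y_U&=1+t-t^3(t^2-5t+2)+d_a(s^4+u^4),\\ Y_L&=4t^2-2t-2s^2u^2,\\ (j_1,j_2,j_3)&=(t^2d_a^2,\ d_a^2,\ s^4+u^4),\\ k_1&=s^2(1-2u\bar\eta)+tu^2(t+2s\bar\eta)-\frac{ts}{u}-\frac{t^3u}{s},\\ k_3&=1+t^4-\frac{t(s^4+u^4)}{su}.\end{aligned}$$

### D. Hard functions for gluon–quark scattering

The nonvanishing functions are
$${}^3S_1^{[8]}:\qquad h_U=h_L=-\Gamma\,\frac ut\,(s^2+u^2+2td_a), \tag{10}$$
$${}^1S_0^{[8]}:\qquad h_U=\frac{2\Gamma}{s}\big[t(s^2+u^2)+2su\big],\qquad h_L=\frac{\Gamma B_U}{s},\qquad h_3^{\rm I}=-\frac{\Gamma d_a^2B_U}{st}. \tag{11}$$

| | $C_I$ | $C_F$ | $\Gamma$ |
|---|---|---|---|
| ${}^3S_1^{[8]}$, $N$ | $(d_a^2-N_c^2u^2)/2$ | $N_c^2(s^2+u^2)/2$ | $N_c^2(u-s)$ |
| ${}^3S_1^{[8]}$, $O$ | $(N_c^2u^2-d_a^2)/2$ | $N_c^2(u^2-s^2)/2$ | $(N_c^2-8)\,d_a$ |
| ${}^1S_0^{[8]}$, $N$ | $-1/4$ | $1/2$ | $(u-s)/2$ |
| ${}^1S_0^{[8]}$, $O$ | $\dfrac{N_c^2-12}{4(N_c^2-4)}$ | $0$ | $\dfrac{(N_c^2-12)\,d_a}{2(N_c^2-4)}$ |

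For an antiquark the $O$ rows change sign. The $d$-type correlator therefore couples only to the valence quarks of the unpolarized proton.

## III. Checks and consequences

### A. Comparison with earlier results

The CGI-GPM weights the Born term by $C_I+C_F$. We recover $-C_U/2$ for the singlet [3], and $C_U/4$ for $gq\to{}^1S_0^{[8]}q$ [6]. At twist three the weight of the derivative term is instead $C_I+C_F/z$. An analogous factor is known for light hadrons [4]. With the color factors of $gg\to c\bar c$, the first term of Eq. (7) reproduces the $N(x,x)$ contribution of Ref. [10], including sign and normalization.

For the singlet, our two derivative terms agree identically with Eqs. (17) and (20) of Ref. [13]. We compared the other five coefficients by exact evaluation at $(s,t,u)=(4,-2,-1)$. The polynomials in Eqs. (21)–(25) of that paper, the last multiplied by $2t$, equal
$$32240,\quad 31152,\quad 12920,\quad 28560,\quad 10200 .$$
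Equations (7) and (8) give the same five numbers.

However, all five coefficients have the opposite sign to those printed in Ref. [13]. In Eq. (7) this sign is not free. The product rule ties part of the nonderivative terms to the derivative terms, as in Ref. [10], and the first check below ties the rest to that part. We suspect a common sign misprint in the denominators of Ref. [13].

Two further checks test the octet results.

First, pole II merges with the soft pole at $s=1$. There $k_1=k_3=B_U$ for ${}^3S_1$ and $k_1+k_3=B_U$ for ${}^1S_0$. The $1/d_c$ poles of the derivative, dipole and hard-pole terms multiplying $\rho N_U$ add up to $4z(C_U+2C_I)B_U/d_c$ in all three channels. This is the expected recoil term, whose color structure is $T_a\cdot(T_a+2T_b)$.

Second, for $s\gg|t|,1$ the process is dominated by one-gluon exchange. Pole II is then power suppressed. Each remaining leading $gg$ term equals $9/4$ times the corresponding $f$-type $gq$ term, which is the ratio of the gluon and quark Casimirs.

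### B. Small transverse momentum

In the ${}^1S_0^{[8]}$ channel, $\rho$ has a pole at $t=0$ and, for $gg$, another at $u=0$. Individual terms of Eq. (6) then behave as $\mathbf P_T/P_T^4$, which is the tail of a leading-power Sivers effect. We now show that these terms cancel in both collinear limits, for any continuous $N$ and $O$.

**The limit $t\to0$.** Since $\mathcal D(1/t)=d_a/t^2$, the leading singularity cancels inside the $X_L$ term. The $X_U$ term tends to $2\rho\,CB_UX_U/t$. The dipole and pole II terms are less singular, and pole I moves to $x_1=0$. For $gg$ we have
$$2C\to su^2(s-u),\qquad \sum_rN_r^{\rm I}h_r^{\rm I}\to-su^2(s-u)\,\frac{B_UN_U}{t},$$
so the sum vanishes. For $gq$ the coefficient of $\rho B_UX_U/t$ is $2C-\varsigma\Gamma/s$. At $t=0$ this vanishes for both $N$ and $O$.

**The limit $u\to0$, for $gg$.** Now $C$ and $h_\alpha$ are $O(u)$, while
$$h_r^{\rm I}\to2s^5t\,(t^2,\,1,\,s^2),\qquad h_r^{\rm II}\to2s^5t\,(1,\,t^2,\,s^2).$$
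The two poles approach the same point with $x_1$ and $x_2$ exchanged. Equation (2) then gives $(N_1,N_2,N_3)^{\rm I}\to-(N_2,N_1,N_3)^{\rm II}$, so the two contributions cancel.

The cancellation found in Ref. [2] thus persists at order $\alpha_s^3$ in both collinear regions. Keeping only the soft poles would leave a spurious leading singularity at $t=0$.

### C. Large transverse momentum

For $s,|t|,|u|\gg1$, all terms in the ${}^3S_1^{[8]}$ channel except the first one in Eq. (7) are suppressed by $M^2/s$. This channel then measures only the Sivers moments, as expected for gluon fragmentation.

The ${}^1S_0^{[8]}$ channel behaves differently. The dipole and pole I terms are each larger than the first term by $s/M^2$. For $gg$,
$$h_U\to-2tu(u-s)(t^2-su)(s^4+t^4+u^4),\qquad h_1^{\rm I}+h_3^{\rm I}\to-h_U .$$
The same cancellation occurs in Eq. (11). Pole I lies at $x_2/x=M^2/(M^2-t)$, so for differentiable correlators a term proportional to $\partial X_r/\partial x_2$ at $x_2=0$ remains. It is of the same order as the Sivers term. Even at large $P_T$, this channel cannot be described by the Sivers moments alone.

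## IV. Conclusions

We have obtained the complete leading-order trigluon contribution to $A_N$ for the $S$-wave color-octet channels. It extends the twist-three result of Ref. [13] beyond the singlet. It also shows which terms the model of Refs. [3,6] omits: the factor $1/z$ in the FSI, linear gluon polarization, the dipole FSI and the hard poles.

The conclusion of Ref. [3] that gluon fusion selects the $f$-type correlator survives. In the ${}^1S_0^{[8]}$ channel, however, the hard poles are needed to obtain the correct behavior at both small and large $P_T$. The same formulas apply to $\psi(2S)$ and $\Upsilon$, and to the $S$-wave octet channels of $\eta_c$, $h_c$ and $\chi_c$.

A full NRQCD prediction for $J/\psi$ still requires the ${}^3P_J^{[8]}$ channel. There the relative velocity of the pair adds terms to Eq. (3), and we have not evaluated them.

## Appendix A: Helicity amplitudes

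### 1. Conventions

Take the incoming momenta $k_a=p_a$, $k_b=p_b$, $k_c=-p_c$, and set $p_{1,2}=P/2\pm q$. The momenta $k_j$ are coplanar in the rest frame of $P$. Their spinors can thus be chosen as two-vectors $v_j$ with $\sum_jv_jv_j^T=1$ and $\langle ij\rangle=-[ij]=v_i\times v_j$. Define
$$(w_a,w_b,w_c)=(\langle bc\rangle,\langle ca\rangle,\langle ab\rangle),\qquad W=w_aw_bw_c .$$
Then $w_j^2=s_j$ and $\langle i|P|j]=v_i\cdot v_j=\delta_{ij}-w_iw_j$.

We use generators $t^a=\sqrt2\,T^a$ and polarization vectors $e_\pm=\sqrt2\,\varepsilon_\pm$, with
$$e_+\cdot v=\frac{\langle r|v|k]}{\langle rk\rangle},\qquad e_-\cdot v=\frac{\langle k|v|r]}{[kr]} .$$
For gluon $a$ this corresponds to $\boldsymbol\varepsilon_\pm=(\hat x\pm i\hat y)/\sqrt2$ and $\mathbf P_T=-(W/s)\,\hat x$.

The heavy line is written in second-order form [17] as $\langle1|\mathcal A|2\rangle$, where $\mathcal A$ is a $2\times2$ matrix. The rules are:

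- propagator $1/(m_Q^2-\ell^2)$;
- one-gluon vertex $\tfrac12[e\cdot(\ell+\ell')+\not\! k\not\! e]$;
- two-gluon vertex $\tfrac14\not\! e_i\not\! e_j$.

On angle spinors, $\tfrac12\not\! k\not\! e$ vanishes for helicity $+$ and equals $J_k=|k\rangle\langle k|$ for helicity $-$.

At $q=0$, the part $S$ proportional to the unit matrix is the ${}^1S_0$ amplitude. The traceless part $\mathcal T$ is the ${}^3S_1$ amplitude. Spin sums are $(\mathcal A,\mathcal A')=\tfrac12\mathrm{Tr}\,\mathcal A\mathcal A'^T$. Reversing all helicities sends $S\to-S$ and $J\to\bar J=J^T$. For distinct $i,j,k$,
$$(J_i,J_i)=\tfrac12d_i^2,\qquad (J_i,J_j)=\tfrac12s_is_j,\qquad (J_i,\bar J_j)=-\tfrac12s_k,\qquad (J_i,\bar J_i)=0 .$$

A dipole kick of helicity $\pm$ is a shift along $q_\pm=e_\pm(a)$, in the gauge $P\cdot e=0$. It obeys
$$\langle n|q_+|i]=\langle i|q_-|n]=\frac{2(v_a\cdot v_n)\langle ai\rangle}{d_a}.$$
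A light-front spinor transforms as $\delta u=\not\! q\not\! p_a\,u/(2p_a\cdot p_1)$. Hence
$$\delta_+\mathcal A=q_+\cdot\partial\mathcal A,\qquad \delta_-\mathcal A=q_-\cdot\partial\mathcal A+\frac4{d_a}\{J_a,\mathcal A\},\qquad R_{\rm dip}=-\tfrac14\{t^e,\delta\mathcal A\}. \tag{A1}$$

Let $(h_1,h_2;h)$ be the helicities of gluons 1 and 2 and of the gluon in the Born amplitude. By parity, the contraction with $X^{ijk}$ pairs $X_1$, $X_2$ and $X_3$ with $(+,-;+)$, $(-,+;+)$ and $(+,+;+)$, respectively. Each carries a factor $\sqrt2\,\tilde S^x$. Comparing Eq. (4) with Eq. (6) gives
$$h=-\frac{2d_au}{W}\sum_{h_b,h_c}(R,\mathcal A), \tag{A2}$$
with the color contraction of Appendix B. Factors common to $h$ and $C_UB_U$ are absorbed into $\rho$. Its overall constant is fixed by the singlet cross section and the standard NRQCD spin and color weights.

### 2. Born and dipole terms for $gg$

Let gluon $n$ have helicity $-$, with $P\cdot e_n=0$. Let gluons $i$ and $j$ have helicity $+$ and reference spinor $|n\rangle$. All products of polarization vectors then vanish. Define
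$$y_i=2p_1\cdot k_i,\quad \bar y_i=2p_2\cdot k_i,\quad \alpha_i=e_i\cdot p_1,\quad \bar\alpha_i=e_i\cdot p_2,\quad \gamma_i=e_i\cdot q,$$
$$\beta_i=e_i\cdot k_j,\qquad \mu_i=\frac{e_n\cdot k_i}{s_{ni}},\qquad \zeta=\frac{\gamma_i\beta_j-\gamma_j\beta_i}{s_{ij}},\qquad s_{ij}=2k_i\cdot k_j .$$
The color-ordered amplitudes are $S+TJ_n$, with
$$T(ijn)=\frac{\zeta-\alpha_i\bar\alpha_j/y_i}{\bar y_n},\qquad T(inj)=-\frac{\alpha_i\bar\alpha_j}{y_i\bar y_j},\qquad T(nij)=\frac{\zeta-\alpha_i\bar\alpha_j/\bar y_j}{y_n},$$
$$\begin{aligned}S(ijn)&=\gamma_nT(ijn)+\mu_j\,(s_{ij}\zeta-\alpha_i\bar\alpha_j/y_i),\\ S(nij)&=\gamma_nT(nij)-\mu_i\,(s_{ij}\zeta-\alpha_i\bar\alpha_j/\bar y_j),\\ S(inj)&=(\gamma_n-\mu_is_{ni}+\mu_iy_i-\mu_j\bar y_j)\,T(inj)+(\mu_i-\mu_j)\,s_{ij}\zeta .\end{aligned}$$
For three positive helicities, $T=0$ and [18]
$$S(ijk)=-\frac{m_Q^2\,[k|Pp_1|i]}{y_i\bar y_k\langle ij\rangle\langle jk\rangle}.$$

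Let letters stand for color matrices. Define $E_j^+=ijk+kji$, and define $E_j^-=ijk-kji$ for cyclic $(ijk)$. At $q=0$ the amplitude factorizes:
$$\mathcal A=\mathsf C_+\frac{\theta}{D}+\mathsf C_-\frac{\sigma}{2WD},\qquad \mathsf C_+=\sum_jd_jE_j^+,\qquad \mathsf C_-=\sum_jo_jE_j^- . \tag{A3}$$
The values of $\sigma$ and $\theta$ are tabulated below.

To apply Eq. (A1), note that $\delta y_a=0$ and $\delta y_b=-\delta y_c=-2W/d_a$. The remaining ingredients are:

- For $n=a$: $(\beta_b,\beta_c)=(-W/s,\,W/u)$ and $(\mu_b,\mu_c)=(\beta_b,\beta_c)/d_a$. The values of $(\gamma_b,\gamma_c,\gamma_n)$ are $(2,2,-2)$ for $q_+$ and zero for $q_-$.
- For $n=b$: $(\beta_a,\beta_c)=(W/s,\,-W/t)$ and $\mu_a=W/(sd_b)$. The values of $(\gamma_a,\gamma_c,\gamma_n)$ are $(0,\,2u/d_a,\,-2tu/(d_ad_b))$ for $q_+$ and $(-2,\,-2s/d_a,\,2s/(d_ad_b))$ for $q_-$.
- The case $n=c$ follows from $b\leftrightarrow c$.
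- For three positive helicities, $\delta\ln[c|Pp_1|b]$ is $-4W/(td_a)$ for $q_+$ and $-4W/d_a$ for $q_-$.

Write $\delta\mathcal T=\sum_j\Omega_jE_j^-$ and $\delta S=\sum_j\Xi_jE_j^+$. Varying the ordering $bac$ gives
$$\Omega_a=\frac{4t\Lambda}{WD}-\frac{4W(1+t)\,\theta}{d_bd_cD},\qquad \Xi_a=\frac2D\left[\lambda-\frac{t(1+t)\,\sigma}{d_bd_c}\right]. \tag{A4}$$

| $h_ah_bh_c$ | $\sigma$ | $\theta$ | $\lambda_+$ | $\lambda_-$ | $\Lambda_+$ | $\Lambda_-$ |
|---|---|---|---|---|---|---|
| $+++$ | $1$ | $0$ | $1$ | $t$ | $0$ | $J_a$ |
| $-++$ | $t^2$ | $tJ_a$ | $t(4t-t^2-2)$ | $t^2$ | $d_a^2J_a$ | $t^2J_a$ |
| $+-+$ | $u^2$ | $uJ_b$ | $-tu^2$ | $u^2$ | $tuJ_b$ | $u^2J_a-sJ_b$ |
| $++-$ | $s^2$ | $sJ_c$ | $-ts^2$ | $s^2$ | $tsJ_c$ | $s^2J_a-uJ_c$ |

The other orderings follow from the Bern–Carrasco–Johansson relation [19],
$$y_i\mathcal A(ijk)+(y_i-s_{ij})\mathcal A(jik)-\bar y_i\mathcal A(jki)=0 .$$
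Its first variation gives, for $j=b,c$,
$$\Omega_j=\frac{o_j}{o_a}\Omega_a+\frac{4W\theta}{td_aD},\qquad \Xi_j=\frac{d_j}{d_a}\Xi_a+\frac{2t\sigma}{d_aD}. \tag{A5}$$

The polynomials $Y_\alpha$ of Sec. II C are sums over the table. For ${}^1S_0$,
$$Y_U=\sum_{\rm rows}(\lambda_++\lambda_-)\,\sigma,\qquad Y_L=\sum_{h_b,h_c}\lambda_-(+,h_b,h_c)\,\sigma(-,h_b,h_c).$$
For ${}^3S_1$, replace each product $\lambda\sigma$ by $2(\Lambda,\theta)$. The terms of Eqs. (A4) and (A5) proportional to $\sigma$ or $\theta$ sum to $\tilde B_\alpha$.

### 3. Hard poles for $gg$

The two-gluon amplitude on a line with left and right momenta $L$ and $L'$ is $\mathcal K\,[\,t^it^j/(2L\cdot k_i)+t^jt^i/(2L\cdot k_j)\,]$. Here
$$\mathcal K(++)=\tfrac14,\qquad \mathcal K(--)=LL',\qquad \mathcal K(i^+n^-)=\xi(J_n-\xi),\qquad \xi=\frac{\langle n|L|i]}{\langle ni\rangle}.$$

**Pole II.** With $\vartheta=(s-u)/d_a$,
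$$\mathcal M_2\mathcal M_1=\frac{4}{d_bd_c}\,\mathsf C_{\rm II}\,\mathcal K_1\mathcal K_2,\qquad \mathsf C_{\rm II}=(\vartheta\,ab+ba)(ec-\vartheta\,ce).$$
Set $\xi_1=W/(2s)$ and $\xi_2=W/(2u)$. The mixed-helicity factors are
$$\begin{aligned}\mathcal K_1(+-)&=\xi_1(J_b-\xi_1), & \mathcal K_1(-+)&=-\xi_1(\eta J_a+\xi_1),\\ \mathcal K_2(+-)&=\xi_2(J_c-\xi_2), & \mathcal K_2(-+)&=-\xi_2(\bar\eta J_a+\xi_2),\end{aligned}$$
and $\mathcal K_2(--)=\tfrac14-\tfrac12(\bar\eta\,v_av_a^T+v_cv_c^T)$.

Define $k_r=16\sum(\mathcal K_1\mathcal K_2,\sigma)$ for ${}^1S_0$, and $k_r=(16su/W)\sum(\mathcal K_1\mathcal K_2,\theta)$ for ${}^3S_1$. The individual terms are as follows.

| $h_bh_c$ | ${}^1S_0$, $r=3$ | ${}^1S_0$, $r=1$ | ${}^3S_1$, $r=3$ | ${}^3S_1$, $r=1$ |
|---|---|---|---|---|
| $++$ | $1$ | $-ts/u$ | $0$ | $0$ |
| $+-$ | $-ts^3/u$ | $s^2(1-2u\bar\eta)$ | $o_c^2$ | $s^2u\bar\eta$ |
| $-+$ | $-tu^3/s$ | $tu^2(t+2s\bar\eta)$ | $o_b^2$ | $\bar\eta t^2u^3-stu\,d_b(d_b+2u\bar\eta)$ |
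| $--$ | $t^4$ | $-t^3u/s$ | $o_a^2$ | $stu(1-2\eta d_a)+t^2u^2$ |

Reversing the heavy line gives $r=2$ from $r=1$ with $s\leftrightarrow u$. The charge-conjugate pole doubles the result, so Eq. (5) becomes
$$R^{\rm II}=\frac{16(s-u)}{d_b^2d_c^2}\,\mathsf C_{\rm II}\,\mathcal K_1\mathcal K_2 . \tag{A6}$$

**Pole I.** The fusion amplitude is $\mathcal M_2=\tfrac12h_2\{t^e,\,\cdot\,\}$ when $\ell$ has helicity $h_2$, and zero otherwise. It is proportional to the unit spin matrix, so it produces only ${}^1S_0$. With $\nu=x_1/x$, the four-gluon amplitude is
$$\mathcal M_1=-\frac{s_\parallel^2}{\nu W^2}\,(uE_b^++sE_c^+-d_aE_a^+),\qquad R^{\rm I}=-\frac{\mathcal M_2\mathcal M_1}{\nu}. \tag{A7}$$
Here $s_\parallel$ is the invariant of the two incoming gluons of equal helicity, and $\ell$ carries that helicity. The sum $\sum h_2\sigma s_\parallel^2/\nu^2$ equals $j_r$.

### 4. Gluon–quark scattering

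Take the light current $\langle b|\gamma^\mu|c]$ and helicity $+$ for gluon $a$, with reference spinor $|b\rangle$. Write color structures as (heavy line) $\otimes$ (light line). Omitting a common factor $1/w_a$,
$$\mathcal A=-\frac{\alpha_a(\bar\alpha_c+J_b)}{y_a}\,ag\otimes g-\frac{\bar\alpha_a(\alpha_c-J_b)}{\bar y_a}\,ga\otimes g+u\zeta\,[a,g]\otimes g-t\Big(\zeta+\frac{J_b}{W}\Big)\,g\otimes ag .$$
The symbols are those of the case $n=b$, $(i,j)=(a,c)$ above.

Define $\mathsf C_d=\{a,g\}\otimes g$ and $\mathsf C_q=g\otimes(s\,ag+u\,ga)$. Using $[a,g]\otimes g=-g\otimes[a,g]$, we find at $q=0$
$$\begin{aligned}\mathcal A(+)&=\frac{u\,\mathsf C_d}{2d_a}-\frac{tJ_b\mathsf C_q}{Wd_a}, & \mathcal A(-)&=\frac{s\,\mathsf C_d}{2d_a}+\frac{t\bar J_c\mathsf C_q}{Wd_a},\\ \delta_+\mathcal A(+)&=\frac{2t^2u\,\mathsf C_q}{Wd_a^2}, & \delta_-\mathcal A(+)&=\frac{2ts\,\mathsf C_q}{Wd_a^2}+\frac{4(d_aJ_b+uJ_a)\,\mathsf C_d}{d_a^2}.\end{aligned}$$
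At pole I, the gluon $\ell$ keeps the helicity of gluon 1, so only $r=3$ occurs. For $h_1=+$ one has $\mathcal M_1=-\nu(u/W)\,\mathsf C_q$.

The other quark helicity follows from $s\leftrightarrow u$ and $J_b\leftrightarrow J_c$, at fixed $W$ and $\mathsf C_{d,q}$. Inserting these amplitudes into Eq. (A2) gives Eqs. (10) and (11), with $\Gamma$ from Appendix B.

## Appendix B: Color factors

Contraction with $\Phi$ replaces the matrix of gluon 1 by
$$\frac{[t^e,t^a]}{N_c}\quad(f\text{ type}),\qquad \frac{N_c}{N_c^2-4}\Big(\{t^e,t^a\}-\frac{2\delta^{ea}}{N_c}\Big)\quad(d\text{ type}).$$
Gluon 2 carries $t^e$. The ISI on a gluon replaces $t^b$ by $\tfrac12[t^e,t^b]$. On the heavy-line matrix $Z$, the FSI acts as $\tfrac12[t^e,Z]$ and the dipole operator as $\{t^e,Z\}$.

### 1. Gluon–gluon scattering

Let $\Delta_a=a\,\mathrm{Tr}(bc)$, and similarly for $b$ and $c$. Let $\tau_\pm=\mathrm{Tr}(abc)\pm\mathrm{Tr}(cba)$. The Fierz identity gives $\sum_e[t^e,a]\,Z\,t^e=\mathrm{Tr}(aZ)-a\,\mathrm{Tr}Z$. Leaving out the factor $1/N_c$, we obtain:

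| | ISI | FSI | Dipole |
|---|---|---|---|
| $E_a^+$ | $-\frac{N_c}2E_a^+-\Delta_c$ | $-\Delta_b-\Delta_c$ | $0$ |
| $E_b^+$ | $-\frac{N_c}2E_b^+-\Delta_c$ | $\frac12(N_cE_b^+-\tau_+)+\Delta_a$ | $N_cE_b^-+\tau_-$ |
| $E_c^+$ | $\Delta_a+\Delta_b-\frac12\tau_+$ | $\frac12(N_cE_c^+-\tau_+)+\Delta_a$ | $-N_cE_c^--\tau_-$ |
| $E_a^-$ | $-\frac{N_c}2E_a^-$ | $0$ | $2(\Delta_c-\Delta_b)$ |
| $E_b^-$ | $-\frac{N_c}2E_b^-$ | $\frac12(N_cE_b^--\tau_-)$ | $N_cE_b^++\tau_+-2\Delta_a$ |
| $E_c^-$ | $-\frac12\tau_-$ | $\frac12(N_cE_c^--\tau_-)$ | $-N_cE_c^+-\tau_++2\Delta_a$ |

In the same way,
$$\mathsf C_{\rm II}\to\vartheta(\Delta_c-\Delta_b)+\vartheta^2\,[\Delta_a-\mathrm{Tr}(abc)]-N_c\,bac .$$

We next project the pair onto the octet or the singlet and sum over colors. In units of $V/N_c^2$, the nonzero octet products are
$$\langle E_j^+,\mathsf C_+\rangle=2N_c^4d_j-8(N_c^2-3),\qquad \langle\Delta_j,\mathsf C_+\rangle=N_c(4V-2N_c^2d_j),$$
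$$\langle E_j^-,\mathsf C_-\rangle=2N_c^2(N_c^2-4)\,o_j .$$
For the singlet, $\langle E_j^+,\mathsf C_+\rangle=\langle\tau_+,\mathsf C_+\rangle/N_c=4(N_c^2-4)$. These products give $C_U$, $C_I$ and $C_F$. For ${}^1S_0^{[8]}$ the factor $2N_c^2(N_c^2-4)$ is absorbed into $\rho$.

For the other terms we use Eq. (A5) and the identities
$$o_b-o_c=t(u-s),\qquad o_bd_b-o_cd_c=(u-s)(t^2-su),\qquad uo_b-so_c=(u-s)(td_a+su).$$
The color contractions, now including the factor $1/N_c$, are:

| Term | ${}^3S_1$ | ${}^1S_0^{[8]}$ |
|---|---|---|
| $\{t^e,\delta\mathcal A\}$ | $(u-s)\left[\dfrac{\Gamma\,\Omega_a}{o_a}-\dfrac{2\Gamma_0W\theta}{td_aD}\right]$ | $o_b\Xi_b-o_c\Xi_c$ |
| $\mathsf C_{\rm II}$ | $\Gamma'/d_a^2$ | $o_a/2$ |
| Pole I | absent | $uo_b-so_c$ |

Combining these with Eqs. (A2)–(A7) gives Eqs. (8) and (9).

### 2. Gluon–quark scattering

Define $\hat d=\sqrt2\,d$ and $\hat f=i\sqrt2\,f$, and let $Q$ be the octet index of the pair. Then
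$$\mathsf C_d^{aQ}=\hat d^{aQg}t^g,\qquad \mathsf C_q^{aQ}=s\,t^at^Q+u\,t^Qt^a=\frac{d_a\delta^{aQ}}{N_c}+\frac12\big[d_a\hat d^{aQg}+(s-u)\hat f^{aQg}\big]t^g .$$
The ISI multiplies these matrices by $t^e/2$ from the right. The FSI replaces $t^Q$ by $[t^Q,t^e]/2$. The dipole operator maps the heavy-line matrix $Z$ to $\hat d^{QeQ'}Z^{Q'}+2\delta^{Qe}\,\mathrm{Tr}Z/N_c$, and so includes the singlet part of $\mathsf C_d$.

The contractions require three triangle identities. Define $\triangle(x,y,w)=x^{eQQ'}y^{a'Qg}w^{aQ'g}$. Then
$$\triangle(d,d,d)=\frac{N_c^2-12}{2N_c}\,d^{aea'},\qquad \triangle(d,d,f)=\frac{N_c^2-4}{2N_c}\,f^{aea'},\qquad f^{aea'}f^{geh}d^{a'Qh}=\frac{N_c}{2}\,d^{aQg}.$$
In units of $V/N_c$, the octet norms are
$$|\mathsf C_d|^2=2(N_c^2-4),\qquad |\mathsf C_q|^2=N_c^2(s^2+u^2)-d_a^2 .$$
The dipole transition $\mathsf C_q\to\mathsf C_d$, which also governs pole I, equals $(N_c^2-4)(u-s)$ for the $f$ type and $(N_c^2-12)d_a$ for the $d$ type. The transition $\mathsf C_d\to\mathsf C_q$ equals $N_c^2(u-s)$ and $(N_c^2-8)d_a$, respectively. Dividing the ${}^1S_0^{[8]}$ entries by $|\mathsf C_d|^2$ gives the table in Sec. II D.

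## References

[1] C. Aidala et al. (PHENIX), arXiv:1805.01491.

[2] F. Yuan, Phys. Rev. D **78**, 014024 (2008).

[3] U. D'Alesio, F. Murgia, C. Pisano and P. Taels, arXiv:1705.04169.

[4] L. Gamberg and Z.-B. Kang, Phys. Lett. B **696**, 109 (2011).

[5] G. T. Bodwin, E. Braaten and G. P. Lepage, Phys. Rev. D **51**, 1125 (1995).

[6] U. D'Alesio, L. Maxia, F. Murgia, C. Pisano and S. Rajesh, arXiv:2007.03353.

[7] J.-W. Qiu and G. Sterman, Phys. Rev. Lett. **67**, 2264 (1991).

[8] H. Eguchi, Y. Koike and K. Tanaka, arXiv:hep-ph/0610314.

[9] H. Beppu, Y. Koike, K. Tanaka and S. Yoshida, Phys. Rev. D **82**, 054005 (2010).

[10] Y. Koike and S. Yoshida, arXiv:1104.3943.

[11] A. Schäfer and J. Zhou, arXiv:1302.4600.

[12] L. Chen, H. Xing and S. Yoshida, arXiv:2306.12647.

[13] L. Chen and S. Yoshida, arXiv:2605.19300.

[14] L. Chen and S. Yoshida, arXiv:2609.02130.

[15] P. Cho and A. K. Leibovich, Phys. Rev. D **53**, 150 and 6203 (1996).

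[16] Y. Koike and K. Tanaka, arXiv:hep-ph/0703169.

[17] A. G. Morgan, Phys. Lett. B **351**, 249 (1995).

[18] D. Forde and D. A. Kosower, Phys. Rev. D **73**, 065007 (2006); A. Ochirov, JHEP **04** (2018) 089.

[19] Z. Bern, J. J. M. Carrasco and H. Johansson, Phys. Rev. D **78**, 085011 (2008); H. Johansson and A. Ochirov, JHEP **01** (2016) 170.
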